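\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand\cut{\setminus\!\setminus}
\newcommand\wt[1]{\widetilde{#1}}
\DeclareMathOperator{\ess}{ess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{T:Main}{Theorem \ref{T:Main}}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Why does plumbing respect essence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kindred's theorem that a Murasugi sum of $\pi_1$-essential spanning surfaces has essence at least as large as the smaller of the essences of its summands. A single exchange of disks replaces the case analysis of fake caps on which the original proof depends. The argument works in any 3-manifold.
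\end{abstract}

\maketitle

\section{Introduction}

Murasugi sum, or plumbing, builds a spanning surface $F=F_0*F_1$ by gluing two others along a disk $U$. Gabai proved that this operation preserves incompressibility of Seifert surfaces \cite{gab1}, and Ozawa proved that it preserves $\pi_1$-essentiality of spanning surfaces, orientable or not \cite[Lemma 3.4]{ozawa11}. Kindred made the latter statement quantitative. He considers disks in the complement of $F$ whose boundaries are noncontractible loops on $F$, and he calls the least number of times that such a loop touches $\partial F$ the {\it essence} of $F$. The $\pi_1$-essential surfaces are those of essence at least two, so his main result \cite[Theorem 4.1]{essence} contains Ozawa's:

\begin{T:Main}
Let $F_0$ and $F_1$ be $\pi_1$-essential spanning surfaces in $S^3$. Every Murasugi sum $F=F_0*F_1$ satisfies $\ess(F)\geq\min\{\ess(F_0),\ess(F_1)\}$.
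\end{T:Main}

We give a short proof that uses only general position and cut-and-paste. In particular, it assumes neither Gabai's theorem nor Ozawa's.

The arguments of Ozawa and Kindred, like the related four-dimensional one in \cite[Theorem 7.3]{murasugi4D}, cut a disk $D$ along the disk $V$ complementary to $U$ in the summing sphere, and then count endpoints of arcs. We keep this count, which is theirs; it can also be viewed as additivity of Scharlemann's index for parameterizing surfaces \cite[\S7]{scharlemann}. The count takes only a few lines. The difficulty lies with those subdisks of $D$ that are trivial in a summand, which give the {\it fake caps} of \cite{essence}. To handle them, Kindred minimizes three quantities lexicographically, enlarges the offending subdisk by bigons, chooses a singular null-homotopy of its boundary, and minimizes a fourth quantity. He then sorts the outermost pieces of the null-homotopy into four positions, to be excluded by isotopy or by boundary compression.

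We replace that analysis with one move. The boundary of a trivial subdisk bounds an embedded disk $\Delta$ in the boundary of the summand's complement. We exchange the subdisk for {\it all} of $\Delta$ at once, even though this lays part of $D$ flat against $F$, and then we discard that part. No cases arise, and the only quantity to be minimized is $|D\cap V|$. Exchanging disks is a classical technique; what makes it work here is that the map regluing the complement of $F$ extends over $V$. The same extension also finds a subdisk that is essential in a summand, so there are no bigons to attach and no singular disks to assemble.

In \S\ref{S:Background} we fix definitions, and in \S\ref{S:Main} we prove Theorem \ref{T:Main}. In \S\ref{S:3Mfld} we record two extensions that need no further argument.

\section{Background}\label{S:Background}

\subsection{Spanning surfaces and essence}

A {\bf spanning surface} is a compact surface $F\subset S^3$ without closed components. It need not be orientable or connected. Write $L=\partial F$ and $\mathring F=F\setminus L$.

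\begin{notation}
Let $X=S^3\cut F$ be the compact 3-manifold obtained by cutting $S^3$ along $F$, and let $h:\partial X\to F$ be the regluing map. Write $\wt L=h^{-1}(L)$ and $\wt F=\partial X\setminus\wt L$. Thus $h$ maps $\wt L$ homeomorphically to $L$, and $\wt F$ is a double cover of $\mathring F$.
\end{notation}

\begin{definition}\label{D:Essence}
Let $D$ be a properly embedded disk in $X$ with $\partial D$ transverse to $\wt L$. Its {\bf complexity} is $c(D)=|\partial D\cap\wt L|$. Call $D$ {\bf $\partial$-essential} if the loop $h(\partial D)$ is noncontractible in $F$, and {\bf trivial} if $\partial D$ bounds a disk in $\wt F$. The {\bf essence} $\ess(F)$ is the least complexity of a $\partial$-essential disk, or $\infty$ if there is none.
\end{definition}

A $\partial$-essential disk is automatically a compressing disk for $\partial X$. The images of these disks in $S^3$ are therefore exactly the $\partial$-essential {\it caps} of \cite[\S3]{essence}, and Definition \ref{D:Essence} agrees with the one given there.

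\subsection{Essential surfaces}

\begin{definition}\label{D:Essential}
The surface $F$ is {\bf $\pi_1$-essential} if every disk in $X$ of complexity at most one is trivial. (In particular, no disk has complexity one.)
\end{definition}

This is the usual requirement that $\wt F$ be incompressible and $\partial$-incompressible; compare \cite[\S2]{ozawa11} and \cite[\S6]{essence}. The next remark is standard, and serves only to match this definition with the other two formulations in \cite{essence}.

\begin{rem}\label{R:Definitions}
Definition \ref{D:Essential} is equivalent to $\ess(F)\geq2$. Indeed, a disk of complexity one is always $\partial$-essential, because its boundary projects to a one-sided loop. A disk of complexity zero is trivial if and only if it is not $\partial$-essential, because null-homotopies in $\mathring F$ lift to $\wt F$.

The definition is also satisfied if $\mathring F$ is $\pi_1$-injective in $S^3\setminus L$ and $F$ is not a M\"obius band spanning the unknot.\footnote{When $F$ is disconnected, such a band must also be excluded as a split component, as it is by the formulation $\ess(F)\geq2$.} Injectivity makes every disk of complexity zero trivial. Suppose that $D$ has complexity one and meets the component $K$ of $\wt L$. A regular neighborhood of $\partial D\cup K$ in $\partial X$ is a punctured torus. Its boundary bounds a disk of complexity zero, made by banding together two copies of $D$, and so it bounds a disk in $\wt F$. Hence the component of $\partial X$ containing $K$ is a torus that meets $\wt L$ in $K$ alone, and the corresponding component of $F$ is a M\"obius band. Compressing the torus along $D$ shows that this band is split from the rest of $F$ and spans an unknot.
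\end{rem}

\subsection{Murasugi sum}

\begin{definition}\label{D:Plumb}
Suppose that a sphere meets $F$ in a disk $U$ and cuts $S^3$ into balls $B_0$ and $B_1$. Then $F$ is a {\bf Murasugi sum} $F_0*F_1$ of the surfaces $F_i=F\cap B_i$. Write $L_i=\partial F_i$, and let $V$ be the disk complementary to $U$ in the sphere.
\end{definition}

As usual, we regard $\partial U=\partial V$ as a polygon whose vertices are the finitely many points of $\partial U\cap L$.\footnote{If $\partial U$ runs along $L$, enlarge $F$ slightly into $B_0$ there. This changes $F$ and $F_0$ only by isotopy.} Along each edge, $F$ continues from $U$ into exactly one of the two balls. If it continues into $B_i$, then the open edge is interior to $F_i$ and lies on $L_{1-i}$.

\section{Plumbing cannot lower essence}\label{S:Main}

We begin with the familiar splitting of the complement of a Murasugi sum (compare \cite{gab1}). The disk $V$ is properly embedded in $X$ and cuts it into $X_0$ and $X_1$, where $X_i=B_i\cut F_i$. Extend $h$ to a map
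\[h:\partial X\cup V\longrightarrow F\]
by sending $V$ homeomorphically onto $U$.

The manifold $S^3\cut F_i$ is $X_i$ with the ball $B_{1-i}$ attached along $V$. Absorbing this ball into a collar of $V$ identifies $S^3\cut F_i$ with $X_i$: the side of $U$ that faced $B_{1-i}$ becomes $V$, and the rest of the boundary stays put. The regluing map for $F_i$ becomes the restriction of $h$ to $\partial X_i$. So we may view disks in $X_i$ as disks for $F_i$, measuring their complexity against the copy $\wt L_i\subset\partial X_i$ of $L_i$. The description of the edges after Definition \ref{D:Plumb} gives:

\begin{obs}\label{O:Edges}
Each $\wt L_i$ is the union of $\wt L\cap X_i$ and some of the edges of $\partial V$. Every edge belongs to exactly one of $\wt L_0$ and $\wt L_1$.
\end{obs}

We will use the following observation twice.

\begin{obs}\label{O:Cut}
Let $D\subset X$ be an embedded disk, not necessarily proper, with $\partial D\subset\partial X$. Cut $D$ into subdisks along finitely many disjoint arcs that lie in $\partial X\cup V$. If $h(\partial D)$ is noncontractible in $F$, then so is $h(\partial D')$ for some subdisk $D'$.
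\end{obs}

\begin{proof}
Otherwise the restriction of $h$ to $\partial D$ and the arcs extends over each subdisk, and hence over $D$.
\end{proof}

\begin{theorem}\label{T:Main}
Let $F_0$ and $F_1$ be $\pi_1$-essential spanning surfaces in $S^3$. Every Murasugi sum $F=F_0*F_1$ satisfies $\ess(F)\geq\min\{\ess(F_0),\ess(F_1)\}$.
\end{theorem}

\begin{proof}
Call the minimum $n$, and suppose that $X$ contains a $\partial$-essential disk $D$ with $c(D)<n$. Among all such disks that are transverse to $V$ and miss its vertices, choose $D$ so that $D\cap V$ has the fewest components. None of these is a circle, since a circle innermost in $V$ could be removed without changing $\partial D$. So $D\cap V$ consists of $\ell$ arcs. They cut $D$ into disks $D_0,\dots,D_\ell$, each properly embedded in $X_0$ or $X_1$.

By Observation \ref{O:Edges}, each point of $\partial D\cap\wt L$ and each endpoint of an arc counts toward the complexity of exactly one $D_j$. Thus
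\[c(D_0)+\dots+c(D_\ell)=c(D)+2\ell.\]
By Observation \ref{O:Cut}, one of these disks is $\partial$-essential, so its complexity is at least $n>c(D)$. The other $\ell$ disks then have total complexity less than $2\ell$. Hence $\ell\geq1$, and some disk $E$ among them has complexity at most one. Say $E\subset X_0$. As $F_0$ is $\pi_1$-essential, $\partial E$ bounds a disk $\Delta\subset\partial X_0\setminus\wt L_0$. Every curve of $D\cap\Delta$ is the boundary of some $D_j\subset X_0$, so by passing to an innermost one we may assume that $D\cap\Delta=\partial E$.

Now exchange $E$ for $\Delta$, obtaining an embedded disk
\[D^*=(D\setminus E)\cup\Delta\]
with the same boundary as $D$. Since $\ell\geq1$, the circle $\partial V$ crosses $\partial\Delta$, so $\Delta\cap\partial V$ consists of arcs with endpoints on $\partial D$. Cut $D^*$ along these arcs, as in Figure \ref{Fi:Exchange}. Each resulting disk either is a component of $\Delta\cap\partial X$ or is properly embedded in $X$. By Observation \ref{O:Cut}, one of them, $D'$, has $h(\partial D')$ noncontractible. It cannot lie in $\partial X$, where $h$ is defined, so it is a properly embedded $\partial$-essential disk. Also $c(D')\leq c(D)$, because $\partial D'\subset\partial D\cup\Delta$ and $\Delta$ misses $\wt L$.

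Finally, $D'\cap\Delta$ lies in $V$, and the rest of $D'$ abuts it only from the side of $X_1$. Push it slightly into $X_1$; this does not change $c(D')$. Now $D'$ meets $V$ only in arcs of $D\cap V$ that do not lie on $\partial E$. There are fewer than $\ell$ of these, contrary to the choice of $D$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\begin{scope}
\fill[black!10] (20:1)--(100:1) arc(100:140:1)--(220:1) arc(220:260:1)--(340:1) arc(340:380:1)--cycle;
\draw[thick] (0,0) circle (1);
\draw (20:1)--(100:1) (140:1)--(220:1) (260:1)--(340:1);
\node at (0,0) {$E$};
\end{scope}
\draw[->] (1.35,0)--(1.85,0);
\begin{scope}[xshift=3.2cm]
\fill[black!10] (20:1)--(100:1) arc(100:140:1)--(220:1) arc(220:260:1)--(340:1) arc(340:380:1)--cycle;
\fill[black!45] (140:1) .. controls (-.4,.3) and (-.4,-.3) .. (220:1) arc(220:260:1)--(100:1) arc(100:140:1)--cycle;
\fill[black!45] (340:1) .. controls (.6,-.15) and (.6,.15) .. (20:1) arc(20:-20:1)--cycle;
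\draw[thick] (0,0) circle (1);
\draw (20:1)--(100:1) (140:1)--(220:1) (260:1)--(340:1);
\draw[thick,dashed] (140:1) .. controls (-.4,.3) and (-.4,-.3) .. (220:1);
\draw[thick,dashed] (100:1)--(260:1);
\draw[thick,dashed] (340:1) .. controls (.6,-.15) and (.6,.15) .. (20:1);
\end{scope}
\end{tikzpicture}
\caption{Left: $D$, cut by the arcs of $D\cap V$. Right: $D^*$, with $\Delta\cap V$ light, $\Delta\cap\partial X$ dark, and $\Delta\cap\partial V$ dashed. Here, discarding the dark part leaves two disks, one of which is $D'$.}
\label{Fi:Exchange}
\end{figure}

\section{Plumbing in other 3-manifolds}\label{S:3Mfld}

Let $F$ lie in the interior of a compact 3-manifold $M$, and let $U\cup V$ be a separating sphere that meets $F$ in the disk $U$. Capping off its two sides with balls expresses $M$ as $M_0\#M_1$ and $F$ as a Murasugi sum of surfaces $F_i\subset M_i$. Definitions \ref{D:Essence} and \ref{D:Essential} carry over, with $\partial X$ now denoting only the part of $\partial(M\cut F)$ that comes from $F$. We recover the first assertion of \cite[Theorem 6.5]{essence}:

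\begin{theorem}\label{T:3Mfld}
If each $F_i$ is $\pi_1$-essential in $M_i$, then $\ess(F)\geq\min\{\ess(F_0),\ess(F_1)\}$. In particular, $F$ is $\pi_1$-essential in $M$.
\end{theorem}

\begin{proof}
Repeat \S\ref{S:Main}, with the ball that caps off $M_i$ in the role of $B_{1-i}$. The last statement follows from the first paragraph of Remark \ref{R:Definitions}.
\end{proof}

\begin{rem}
The proof can also keep track of which loops are detected. Given a map $\phi:F\to Z$ to any space, run it with $\phi\circ h$ in place of $h$. It shows that if $\phi(h(\partial D))$ is noncontractible for a disk $D$ in $X$, then the same holds for some disk in $X_0$ or $X_1$ of complexity at most $c(D)$. For example, let $\phi$ collapse $F_1$ to a point. Then every disk whose boundary survives the collapse has complexity at least $\ess(F_0)$, even if $\ess(F_1)=2$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{gab1} D. Gabai, {\it The Murasugi sum is a natural geometric operation}, Low-dimensional topology (San Francisco, Calif., 1981), 131--143, Contemp. Math. 20, Amer. Math. Soc., Providence, RI, 1983.

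\bibitem{murasugi4D} H. Karimi, S. Kim, T. Kindred, M. Miller, P. Naylor, {\it Spanning solids and Murasugi sum in dimension four}, arXiv:2607.10018.

\bibitem{essence} T. Kindred, {\it How essential is a spanning surface?}, arXiv:2408.16948 (2026 revision).

\bibitem{ozawa11} M. Ozawa, {\it Essential state surfaces for knots and links}, J. Aust. Math. Soc. 91 (2011), no. 3, 391--404.

\bibitem{scharlemann} M. Scharlemann, {\it Sutured manifolds and generalized Thurston norms}, J. Differential Geom. 29 (1989), no. 3, 557--614.

\end{thebibliography}

\end{document}
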